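# Rerouting Curves on Surfaces Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two crossing-free embeddings of a graph on a surface, with common vertex positions, and ask whether one can be turned into the other by redrawing one edge at a time. In the plane, this can be decided in linear time. Brand et al. [ESA 2026] asked for the complexity of the problem on surfaces. Our main result is that it is undecidable on every surface of sufficiently large genus, orientable or not. This holds for one fixed planar graph and one fixed source embedding, even if the two embeddings have the same rotation system. The number of moves needed has no computable bound. More generally, membership in any finitely generated subgroup of the mapping class group of an orientable surface with one boundary circle is a rerouting problem for a fixed graph. Finally, on every orientable surface, some triconnected planar graph drawn in a disk cannot be reconfigured into its mirror image.

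**Keywords:** combinatorial reconfiguration, rerouting, undecidability, mapping class group

## 1 Introduction

Let $\mathcal B$ and $\mathcal R$ be crossing-free embeddings of a simple graph $G$ on a surface $\Sigma$ that place every vertex at the same point. A *move* erases the curve of one edge and draws a new curve for it that avoids all other edges. We ask whether an algorithm can tell if some sequence of moves leads from $\mathcal B$ to $\mathcal R$.

Ito et al. [10] introduced this problem and solved it for matchings in the plane. Goetze, Sommer, and Ueckerdt [6] recently extended the solution to all graphs in the plane, with a linear-time algorithm. Brand et al. [2] studied other surfaces. On orientable surfaces of positive genus, they showed that reconfiguration is always possible for forests, for embeddings with a common planar rotation system, and for series-parallel graphs drawn in a disk. They also found negative instances on every surface, and asked for the computational complexity of the problem [2, Open Problem 4]. To our knowledge, no hardness result was known.

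We show that the problem is undecidable, already for a fixed planar graph on a fixed surface (Theorem 3). Such a graph has only finitely many embeddings up to homeomorphism. The unbounded part of an instance is the way in which some of the edges wind around four handles. The rest of the graph acts as a finite control that determines how this winding may change. The genus that we need is a large constant, and the case of the torus remains open.

The same construction realizes arbitrary finitely generated groups of mapping classes (Theorem 7). A separate, short argument gives a negative answer to [2, Open Problem 2], which asks whether the result on series-parallel graphs extends to all planar graphs (Theorem 8).

**Related Work.** If edges may only be deformed continuously, the question becomes an isotopy test, for which efficient algorithms exist [4]. Gross and Tucker [7] studied edge moves on the finite set of rotation systems of a graph.

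Our source of undecidability is Mihailova's subgroup of a product of two free groups [13]. Subgroup membership is known to be undecidable in mapping class groups; see Bridson [3] and the recent classification by Kazachkov [11]. Our task is to make unrestricted edge moves generate exactly a prescribed subgroup.

Several of our tools have precedents. Describing mapping classes by sequences of arc systems or chord diagrams follows Penner [14] and Bene [1], and Section 4 uses Hatcher's surgery of arcs [8]. Brand et al. [2, Section 6] confine a gadget to a face of a rigid host graph. Their host is uniquely embeddable, whereas ours is a planar graph with a strong embedding of high genus; such embeddings were studied in [15]. Our guard edges are in the spirit of constraint logic [9].

Table 1 gives an overview.

**Table 1.** Known and new results.

| Surface | Instances | Reconfigurability |
|---|---|---|
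| Plane | all graphs | decidable in linear time [6] |
| Orientable, genus $\ge1$ | forests; same planar rotation system; series-parallel graphs in a disk | always [2] |
| Orientable, any genus | triconnected planar graphs in a disk | not always (Theorem 8) |
| Any surface of large genus | a fixed planar graph, same rotation system | **undecidable** (Theorem 3) |

## 2 Preliminaries

The surface $\Sigma$ is compact and connected, and has no boundary. A *$\Sigma$-embedding* of $G$ on a point set $P$ maps the vertices to their prescribed points in $P$ and the edges to simple arcs, the *edge curves*. The interior of an edge curve avoids $P$ and all other edge curves. An embedding is *reconfigurable* to another one if finitely many moves transform the first into the second.

> **$\Sigma$-Embedding Reconfiguration** [2]
>
> **Input.** Two $\Sigma$-embeddings $\mathcal B$ and $\mathcal R$ of a simple graph $G$ on the same point set.
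>
> **Question.** Does a sequence of moves lead from $\mathcal B$ to $\mathcal R$?

The input curves are polylines with rational coordinates in a fundamental polygon of $\Sigma$. We use basic surface topology freely; see [5].

**Strong embeddings.** Two embeddings are *isotopic* if an ambient isotopy of $\Sigma$ that fixes $P$ takes one to the other. An embedding is *strong* if every face is an open disk whose boundary walk is a cycle. In a strong embedding, each edge lies on two distinct faces.

**Lemma 1.** *Let $\mathcal E$ be a strong embedding, and let $\mathcal E'$ arise from it by rerouting an edge $e$. Then $\mathcal E'$ is isotopic to $\mathcal E$, unless $\mathcal E'(e)$ runs through a face of $\mathcal E$ that is not incident to $e$.*

*Proof.* Deleting $e$ merges its two faces into an open disk $D$ and leaves the other faces unchanged. Each endpoint of $e$ occurs exactly once on the boundary walk of $D$. Suppose that $\mathcal E'(e)$ runs through $D$. Then $\mathcal E(e)$ and $\mathcal E'(e)$ join the same two boundary points of the closed disk that parametrizes $D$. By the Schoenflies theorem, a homeomorphism of this disk that fixes the boundary maps one arc to the other. By the Alexander trick, it is isotopic to the identity relative to the boundary. ∎

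**Chords.** Throughout, $S$ is a compact oriented surface of genus $h\ge1$ with one boundary circle. Homeomorphisms and isotopies of $S$ fix $\partial S$ pointwise. The *mapping class group* $\operatorname{Mod}(S)$ consists of the isotopy classes $[f]$ of homeomorphisms $f$ of $S$.

A *chord* is a pair of points of $\partial S$. All our sets of chords are finite and have pairwise distinct endpoints. Two chords *interlace* if their endpoints alternate along $\partial S$; this defines the *interlacement graph*. Cut $\partial S$ at an unused point to order it linearly. The *interlacement matrix* has entry $1$ at $(c,d)$ if $c$ and $d$ interlace and $c$ starts first, entry $-1$ if they interlace and $d$ starts first, and entry $0$ otherwise.

A *realization* of a set $X$ of chords joins each pair of $X$ by an arc through the interior of $S$, so that the arcs are pairwise disjoint. We call $X$ *filling* if some realization cuts $S$ into disks.

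Given a realization, direct each arc from its first to its second endpoint. Close it up by a straight segment in a round disk attached along $\partial S$. This assigns to each chord $c$ a homology class $x_c\in H_1(S)\cong\mathbb Z^{2h}$. The closed curves meet only in the attached disk. Hence, with a suitable sign convention, the algebraic intersection numbers $\langle x_c,x_d\rangle$ form the interlacement matrix.

**Lemma 2.** *Let $X$ be a set of chords.*

1. *$X$ is filling if and only if its interlacement matrix has rank $2h$.*
2. *If $X$ is filling, then every realization of $X$ cuts $S$ into disks, and $\operatorname{Mod}(S)$ acts freely and transitively on the isotopy classes of realizations of $X$.*

*Proof.* Let $N$ be the oriented surface obtained from a collar of $\partial S$ by attaching one band for each chord. It depends only on $X$. Let $r$ be the number of its boundary circles other than $\partial S$. For every realization, a regular neighborhood of the union of $\partial S$ and the arcs is a copy of $N$.

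Cap the $r$ circles with disks to obtain a surface $S'$. Then $X$ is filling exactly if $S'$ has genus $h$. The classes of the chords generate $H_1(S')$, on which the intersection form is nondegenerate. So the rank of the interlacement matrix is twice the genus of $S'$. This proves the first statement.

For any realization in $S$, the complement of $N$ has $r$ boundary circles, no closed component, and Euler characteristic $\chi(S)-\chi(N)$. It consists of disks exactly if this number equals $r$, a condition that does not depend on the realization. For two realizations of a filling set, the identification of their neighborhoods therefore extends over the complementary disks. This gives transitivity. A homeomorphism that preserves the isotopy class of a realization can be isotoped to fix its arcs pointwise. It is then isotopic to the identity, by the Alexander trick in each disk. ∎

**Programs.** Suppose that $X$, $X'$, and $X\cup X'$ are filling. By Lemma 2, restriction from $X\cup X'$ to $X$ is a bijection on isotopy classes of realizations, and so is restriction to $X'$. Thus we can extend a realization of $X$ to $X\cup X'$ and then restrict it to $X'$. We call this *transport* from $X$ to $X'$. On isotopy classes, transport is well defined, commutes with the action of $\operatorname{Mod}(S)$, and is inverse to transport from $X'$ to $X$.

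A *program* on $S$ consists of

- a finite connected graph $Q$ with at least three vertices, whose vertices and edges we call *nodes* and *links*;
- a set of chords $A=\bigcup_q X_q$, with a filling subset $X_q$ for every node $q$, such that $X_q\cup X_{q'}$ is filling for every link $qq'$;
- a start node $q_0$ and a realization $\rho_0$ of $X_{q_0}$.

Transport along a closed walk at $q_0$ takes $\rho_0$ to $f(\rho_0)$ for a unique $[f]\in\operatorname{Mod}(S)$, the *monodromy* of the walk. Since transport commutes with the action, concatenating walks multiplies their monodromies. The monodromies therefore form a subgroup of $\operatorname{Mod}(S)$, the *group of the program*. A program is *bipartite* if the interlacement graph of $A$ is bipartite.

**Results from group theory.** Let $F_2$ be the free group of rank two. We use three classical facts.

- **Mihailova** [13], see also [12, Section IV.4]. There is a finitely generated subgroup $L\le F_2\times F_2$ such that no algorithm decides whether a given word represents an element of $L$.
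- **Sanov** [16]. The matrices $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ freely generate a free group.
- **Baer**, see [17, Chapter 5]. For $o\in\partial S$, a homeomorphism of $S$ that induces the identity on $\pi_1(S,o)$ is isotopic to the identity.

## 3 Undecidability for Planar Graphs on Surfaces

Our main result is:

**Theorem 3.** *There is a constant $g_0$ such that for every orientable or non-orientable surface $\Sigma$ of genus at least $g_0$, there are a simple planar graph $G$ and a $\Sigma$-embedding $\mathcal B$ of $G$ with the following properties.*

1. *No algorithm decides, given a $\Sigma$-embedding $\mathcal R$ of $G$, whether $\mathcal B$ is reconfigurable to $\mathcal R$.*
2. *Among the positive instances, the minimum number of moves from $\mathcal B$ to $\mathcal R$ is not bounded by any computable function of the size of $\mathcal R$.*

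*Both statements hold even if $\mathcal R$ is required to coincide with $\mathcal B$ near every vertex.*

The construction has three phases.

- **Phase 1** encodes Mihailova's subgroup as the group of a bipartite program.
- **Phase 2** builds a rigid *frame* whose faces prescribe where certain additional edges can be drawn.
- **Phase 3** chooses these additional edges so that their moves simulate the program.

Bipartiteness is used only to make $G$ planar.

### Phase 1. Encode a subgroup by a bipartite program

**Lemma 4.** *Let $S$ have genus $4$. There is an injective homomorphism $\theta\colon F_2\times F_2\to\operatorname{Mod}(S)$ with the following property. For any nontrivial elements $w_1,\dots,w_m$, there is a bipartite program whose graph consists of $m$ cycles that share only $q_0$ and have monodromies $\theta(w_1),\dots,\theta(w_m)$. In particular, its group is $\theta(\langle w_1,\dots,w_m\rangle)$.*

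*Proof.* We first work on a surface of genus $2$. Take chords $1,\dots,7$, where chord $i$ has its endpoints at positions $2i$ and $2i+3$. Two chords interlace exactly if their numbers are consecutive, and $\langle x_i,x_{i+1}\rangle=1$ whenever both are present. Writing sets as strings, consider the closed sequences

$$\lambda:\ 2356,\ 2345,\ 1245,\ 1256,\ 2356,\qquad\qquad \mu:\ 2356,\ 3456,\ 3467,\ 2367,\ 2356 .$$

Each set is a run of four consecutive numbers or consists of two separate runs of two. Its interlacement matrix thus has determinant $1$. The union of two successive sets has five elements. Its matrix has rank $4$, since a skew-symmetric matrix has even rank. By Lemma 2, all these sets and unions are filling.

Each of the unions has one maximal run of odd length, say $i,i+1,\dots,i+2j$. In any realization of the union, $x_i+x_{i+2}+\dots+x_{i+2j}$ has intersection number zero with all five classes. These generate the homology, so

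$$x_i+x_{i+2}+\dots+x_{i+2j}=0 .$$

Fix a realization of $2356$, and let $(x_2,x_3,x_5,x_6)=(\alpha,\beta,\gamma,\delta)$. This is a basis of the homology. The relation above determines the class of each chord added during transport:

| Step | Union in $\lambda$ | New class | Union in $\mu$ | New class |
|---|---|---|---|---|
| 1 | 23456 | $x_4=-\alpha-\delta$ | 23456 | $x_4=-\alpha-\delta$ |
| 2 | 12345 | $x_1=-\beta-\gamma$ | 34567 | $x_7=-\beta-\gamma$ |
| 3 | 12456 | $x_6=\alpha+\delta$ | 23467 | $x_2=\alpha+\delta$ |
| 4 | 12356 | $x_3=\beta+\gamma$ | 23567 | $x_5=\beta+\gamma$ |

Hence the monodromy of $\lambda$ maps $(\alpha,\delta)$ to $(\alpha,\alpha+\delta)$, and that of $\mu$ maps $(\alpha,\delta)$ to $(\alpha+\delta,\delta)$. Their squares act on $\mathbb Z\alpha\oplus\mathbb Z\delta$ by Sanov's matrices. So the monodromies of $\lambda\lambda$ and $\mu\mu$ freely generate a free group.

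Now obtain $S$ from two copies $S_1,S_2$ of this surface by gluing them along boundary intervals outside the range $[2,17]$ used by the chords. The interlacement graph of the fourteen chords consists of two paths, so it is bipartite. The union of a filling set of $S_1$ and a filling set of $S_2$ has rank $8$, and so it is filling in $S$.

We can run a sequence in one copy while keeping $2356$ in the other. The monodromy is then the one found above, extended by the identity. Homeomorphisms supported in different copies commute, and we obtain a homomorphism $\theta\colon F_2\times F_2\to\operatorname{Mod}(S)$. Its action on $H_1(S)=H_1(S_1)\oplus H_1(S_2)$ shows that $\theta$ is injective.

For each $w_i$, spell its first coordinate in $S_1$, using $\lambda\lambda$, $\mu\mu$, and their reversals. Then spell its second coordinate in $S_2$. This closed sequence labels a cycle with monodromy $\theta(w_i)$. Identifying the start nodes of the $m$ cycles gives the program. ∎

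### Phase 2. Build a frame with prescribed faces

A *floor plan* consists of a matching $M$, whose vertices we call *ports*, and a finite family of *rooms*. A room is specified by a nonempty subset of $M$ and a cyclic order of the ports of this subset. We require that every edge of $M$ belongs to at least two rooms, and that the incidence graph of edges and rooms is connected. The plan is *bipartite* if, in every room, the interlacement graph defined by the cyclic order is bipartite.

**Lemma 5.** *For every floor plan there is a number $g_1\ge1$ such that every surface of genus at least $g_1$ carries a strong embedding of a simple graph $\Gamma$, whose vertices include the ports, with the following properties.*

- **(F1)** *Every room has its own face. The ports on this face are exactly those of the room, in the prescribed cyclic order.*
- **(F2)** *Every other face is incident to at most one port.*
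- **(F3)** *Every edge of $\Gamma$ has an endpoint of degree $2$ that is not a port.*
- **(F4)** *If the plan is bipartite, then the abstract graph $\Gamma\cup M$ is planar.*

*Proof.* We allow parallel edges until the last step.

**Step 1: Join the rooms.** For each room, with ports $u_1,\dots,u_n$ in cyclic order, take a separate oriented sphere whose equator is a cycle

$$u_1^-\,u_1\,u_1^+\;u_2^-\,u_2\,u_2^+\cdots u_n^-\,u_n\,u_n^+ .$$

One hemisphere is the face of the room. In the other one, draw the edges $u_i^-u_i^+$. They cut off $n$ *corner triangles* $u_i^-u_iu_i^+$ and leave a face without ports, the *lid*.

For each port $u$, belonging to $k\ge2$ rooms, take a further oriented sphere. Triangulate it as a bipyramid over a $2k$-cycle, with apices $u$ and $z_u$. Select every second triangle at $u$, and assign the $k$ selected triangles to the $k$ rooms. Remove the interior of each selected triangle and of the corner triangle at $u$ of its room. Glue their boundaries, reversing orientation and matching the two copies of $u$.

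Around $u$, the $k$ room faces now alternate with $k$ triangles. The result is a closed orientable surface, which is connected because the incidence graph is. No two vertices of the same sphere have been identified, so the embedding is strong. Its faces are rooms, lids, and triangles, and (F1) and (F2) hold. We write $\Gamma$ for the current graph.

**Step 2: Make the graph planar.** We skip this step if the plan is not bipartite. Otherwise, we first construct an auxiliary drawing of $\Gamma\cup M$ in the plane, with crossings, such that

> **(D)** no edge of $M$ is crossed, and every facial cycle of the surface embedding is drawn as a simple closed curve.

Draw $M$ as a set of disjoint segments. For each room, there is a simple closed polygon that visits its ports in the prescribed order and otherwise avoids all segments. To see this, place the ports of the room on a convex polygon. Draw one color class of its edges inside and the other outside, without crossings, and draw the remaining edges of $M$ far away. Any two finite systems of disjoint polygonal arcs with corresponding endpoints are related by a piecewise linear homeomorphism of the plane. Apply one that takes these arcs to the fixed segments.

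At each port $u$, let $U$ be a small open half-disk centered at $u$ that faces away from the segment at $u$. By compressing angles near $u$, we may assume that both sides at $u$ of each polygon through $u$ point into $U$. Perturb the polygons so that they are in general position away from the ports.

For each room at $u$, place $u^-$ and $u^+$ on these two sides, very close to $u$. Place $z_u$ in $U$, and make all these choices generic. Draw the equators along the polygons and the edges of the bipyramids as straight segments. The bipyramid at $u$ lies in $U\cup\{u\}$, so $M$ is not crossed. Each room is drawn as its polygon, each lid as a polygon with small corners cut off, and each triangle as a nondegenerate triangle. Thus (D) holds.

We now remove the crossings one at a time. Suppose that edges $e$ and $e'$ cross. By (D), the two faces at $e$ and the two faces at $e'$ are four distinct faces. Subdivide $e$ by vertices $a,c$ just before and after the crossing, and subdivide $e'$ likewise by $b,d$.

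- In the plane, replace the crossing edges $ac$ and $bd$ by a small $4$-cycle $abcd$.
- On the surface, slit open the edges $ac$ and $bd$. Label the midpoints of the two banks of the first slit by $b$ and $d$, and those of the second slit by $a$ and $c$. Glue the two resulting circles according to the labels.

Both operations produce the same abstract graph. Exchanging the labels $b$ and $d$ on the first slit reverses the gluing, so we can keep the surface orientable.

The two faces at $e$ now follow $abc$ and $adc$, and the two faces at $e'$ follow $bad$ and $bcd$. Since the four faces are distinct, none of them acquires a repeated vertex. Hence the embedding remains strong, and (F1), (F2), and (D) are preserved. When no crossing is left, $\Gamma\cup M$ is planar.

**Step 3: Adjust the surface.** The graph $K_4$ has a strong embedding in the projective plane with three quadrilateral faces. The $4$-cycle with doubled edges has a strong embedding in the torus, as the $2\times2$ grid. Both graphs are planar. Let $J$ be one of them.

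Choose edges $xy$ of $\Gamma$ and $x'y'$ of $J$. Remove a small disk around the midpoint of each, and glue the two boundary circles so that the four half-edges form edges $xx'$ and $yy'$. This adds a crosscap or a handle to the surface. Each face at $xy$ merges with one face at $x'y'$, so the embedding remains strong and satisfies (F1) and (F2). Planarity of $\Gamma\cup M$ is preserved, because $J-x'y'$ can be drawn in a thin neighborhood of the deleted edge $xy$.

If the surface had genus $g$ before this step, repetition gives every orientable surface of genus at least $g$ and every non-orientable surface of genus at least $2g+1$. Set $g_1=2g+1$.

**Step 4: Subdivide.** Subdividing every edge of $\Gamma$ once makes the graph simple and establishes (F3). ∎

### Phase 3. Simulate the program by moves

When $S$ is a subsurface of $\Sigma$, we extend homeomorphisms of $S$ by the identity.

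**Lemma 6.** *Consider a program on $S$ with group $H$. Every surface $\Sigma$ of sufficiently large genus contains a copy of $S$ and an embedding $\mathcal B$ of a simple graph $G$, with no vertex in the interior of $S$, such that the following hold for every homeomorphism $f$ of $S$.*

1. *If $[f]\in H$, then $\mathcal B$ is reconfigurable to $f(\mathcal B)$.*
2. *If $\mathcal B$ is reconfigurable to $f(\mathcal B)$ in $k$ moves, then $[f]$ is the monodromy of a closed walk of length at most $k$. In particular, $[f]\in H$.*

*If the program is bipartite, then $G$ is planar.*

*Proof.* **Step 1: Double the chords.** For each chord $\{x,y\}$ with $x<y$, add a twin $\{x+\varepsilon,y-\varepsilon\}$ to every set $X_q$ that contains it. Extend $\rho_0$ by drawing each twin parallel to its original. This preserves ranks and bipartiteness. It also preserves monodromies, since forgetting the twins commutes with transport.

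Each $X_q$ now has a realization in which every pair of twins bounds a rectangle. By Lemma 2, this is true of every realization. So every arc has different disks on its two sides. As the arcs have distinct endpoints, every realization of $X_q$ cuts $S$ into disks bounded by *simple* closed curves.

**Step 2: Define the graph.** The matching $M$ has one edge for each chord of $A$, which we also call a chord. It has two further edges, the *head* and the *selector*, and the *guards* defined below.

One room, the *stage*, contains exactly the chords, with the cyclic order given by $\partial S$. In addition, there is a *side room* $R_x$ for every node, link, or chord $x$. The *owner* of $R_x$ is the head if $x$ is a node, the selector if $x$ is a link, and $x$ itself if $x$ is a chord.

We declare each node $q$ to be *in conflict* with every chord of $X_q$ and with every link that is not incident to $q$. For each conflicting pair $\{x,y\}$, we create one guard, which belongs to $R_x$ and $R_y$.

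A side room contains just its owner $uv$ and its guards $u_1v_1,\dots,u_mv_m$, in the cyclic order

$$u,\ u_1,\dots,u_m,\ v,\ v_m,\dots,v_1 .$$

The owner interlaces all guards, and no two guards interlace.

Since $Q$ is connected and has at least three nodes, every edge of $M$ belongs to at least two rooms. Moreover, every link and every chord is in conflict with some node, so the incidence graph is connected. We have thus defined a floor plan, which is bipartite if the program is.

Let $\Sigma$ have genus at least $g_1+2h$. Then $\Sigma$ arises from a surface $\Sigma'$ of genus at least $g_1$ by replacing a disk with $S$. Apply Lemma 5 to $\Sigma'$, and replace the face of the stage by $S$, matching the ports with the endpoints of the chords. We call the resulting $\Sigma$-embedding of $\Gamma$ the *frame*, and we identify rooms with their faces. Let $G=\Gamma\cup M$. This graph is simple by (F3), and planar in the bipartite case by (F4).

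Call a $\Sigma$-embedding of $G$ *standard* if it restricts to the frame on $\Gamma$. In a standard embedding, every edge of $M$ lies in one of its own rooms, by (F1) and (F2). A side room is *occupied* if its owner lies in it. Side rooms are disks, so an occupied room contains no guard. Hence the two rooms of a conflicting pair are never both occupied. This gives the first of two properties of standard embeddings.

- **(S1)** If the head lies in $R_q$, then all chords of $X_q$ lie in $S$, and the selector lies in the room of a link incident to $q$.
- **(S2)** Every standard embedding is strong.

For (S2), the frame together with the chords of $X_q$ is a strong embedding, by (S1) and Step 1. Each further edge splits a disk bounded by a cycle into two such disks.

Regard each side room as a round disk. A standard embedding is *tidy with state $(q,\rho)$* if the head lies in $R_q$, the edges in $S$ form the realization $\rho$ of $X_q$, and all edges in side rooms are straight.

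Let $\mathcal B$ be a tidy embedding with state $(q_0,\rho_0)$. To obtain one, put the selector in the room of a link at $q_0$, and put the chords outside $X_{q_0}$ in their side rooms. No two occupied rooms are then in conflict, so every guard can be placed in an unoccupied room.

**Step 3: Every walk can be performed by moves.** Suppose that no occupied room is in conflict with $R_x$. Then the owner of $R_x$ can enter it. Indeed, we first move each guard lying in $R_x$ to its other room, where it meets only guards that it does not interlace. After that, $R_x$ is empty. We always draw edges in side rooms straight.

Consider a tidy embedding with state $(q,\rho)$ and a link $\ell=qq'$. We proceed as follows.

1. Move the selector to $R_\ell$. This is possible because $\ell$ is incident to $q$.
2. Extend $\rho$ to a realization of $X_q\cup X_{q'}$. Move the chords of $X_{q'}\setminus X_q$ onto their arcs in $S$, one at a time.
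3. Move the head to $R_{q'}$. This is possible because $\ell$ is incident to $q'$ and all chords of $X_{q'}$ lie in $S$.
4. Move the chords of $X_q\setminus X_{q'}$ to their side rooms. This is possible because they are not in conflict with $q'$.

The result is tidy with state $(q',\rho')$, where $\rho'$ is the transport of $\rho$.

If $[f]\in H$, we follow a closed walk with monodromy $[f]$. We reach a state $(q_0,\rho)$ in which $\rho$ is isotopic to $f(\rho_0)$. Return the selector to its position in $\mathcal B$. The same rooms are now occupied as in $\mathcal B$, so the guards can return to their positions as well.

Finally, let $(\sigma_t)_{t\in[0,1]}$ be an isotopy of realizations from $\rho$ to $f(\rho_0)$. By compactness, there is an $\eta>0$ such that $\sigma_t(c)$ and $\sigma_{t'}(d)$ are disjoint whenever $c\ne d$ and $|t-t'|\le\eta$. So we can advance the isotopy by $\eta$ by redrawing the chords one at a time. After finitely many rounds we reach $f(\mathcal B)$. This proves the first statement.

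**Step 4: Every sequence of moves follows a walk.** We prove the following claim by induction on $k$.

> Every embedding reachable from $\mathcal B$ in $k$ moves is isotopic to a standard embedding with this property: if the head lies in $R_q$, then the realization of $X_q$ is the transport of $\rho_0$ along a walk of length at most $k$ from $q_0$ to $q$.

The case $k=0$ is clear. Homeomorphisms that fix the vertices take moves to moves. So it suffices to consider a move from a standard embedding $\mathcal E$ as in the claim to an embedding $\mathcal E'$. Let $e$ be the rerouted edge. By (S2), Lemma 1 applies to $\mathcal E$.

*Case 1: $e$ is an edge of $\Gamma$.* By (F3), one endpoint of $e$ has degree $2$ in $G$. It lies only on the two faces incident to $e$. Hence $\mathcal E'$ is isotopic to $\mathcal E$.

*Case 2: $e\in X_q$.* Then $\mathcal E'$ is standard with its head in $R_q$, so $e$ stays in $S$ by (S1). Inside $S$, an endpoint of $e$ lies only on the two faces of $\mathcal E$ incident to $e$. Again, $\mathcal E'$ is isotopic to $\mathcal E$.

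*Case 3: $e$ is the head, and it moves to a room $R_{q'}$ with $q'\neq q$.* Apply (S1) to both $\mathcal E$ and $\mathcal E'$. The selector has not moved, so its link joins $q$ and $q'$. The chords have not moved either, so all of $X_q\cup X_{q'}$ is realized in $S$. Thus the realization of $X_{q'}$ is the transport of that of $X_q$, and we extend the walk by one link.

In all remaining cases, $\mathcal E'$ is standard, with the same node $q$ and the same realization of $X_q$. This proves the claim.

Now suppose that $f(\mathcal B)$ is reachable in $k$ moves. Write $f(\mathcal B)=\varphi(\mathcal E)$, where $\mathcal E$ is as in the claim and $\varphi$ is isotopic to the identity relative to the vertices. Both embeddings are standard, so $\varphi$ maps every edge curve of the frame to itself. Distinct faces of the frame have distinct boundary cycles, so $\varphi$ also preserves each room. Hence the head of $\mathcal E$ lies in $R_{q_0}$, and the walk is closed. Let $[f']$ be its monodromy, with $f'$ chosen so that $\mathcal E$ realizes $X_{q_0}$ by $f'(\rho_0)$. It remains to show that $[f]=[f']$.

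Choose a vertex $o\in\partial S$. Close each arc of $\rho_0$ to a loop at $o$ by paths in $\partial S$. Since $\rho_0$ cuts $S$ into disks, these loops and $\partial S$ generate $\pi_1(S,o)$. The map $\varphi$ takes $f'(\rho_0)$ to $f(\rho_0)$, preserves every edge on $\partial S$, and induces the identity on $\pi_1(\Sigma,o)$. So the images of each generator under $f$ and $f'$ are equal in $\pi_1(\Sigma,o)$.

The complement of $S$ is not a disk, because $\Sigma'$ is not a sphere. By van Kampen's theorem, $\pi_1(S,o)$ therefore injects into $\pi_1(\Sigma,o)$. Thus $f$ and $f'$ induce the same automorphism of $\pi_1(S,o)$, and Baer's theorem gives $[f]=[f']$. ∎

*Proof of Theorem 3.* Let $L=\langle w_1,\dots,w_m\rangle$ be Mihailova's subgroup. Lemma 4 gives a bipartite program with group $\theta(L)$. For this program, Lemma 6 gives the constant $g_0$ and, for each $\Sigma$, a planar graph $G$ with an embedding $\mathcal B$.

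Represent the images under $\theta$ of the four generators of $F_2\times F_2$ by homeomorphisms that are the identity near $\partial S$. These maps and $\mathcal B$ are finitely many fixed objects, which we may take to be piecewise linear with rational coordinates. For a word $w$, let $f_w$ be the corresponding composition of these maps and their inverses. Then $\mathcal R_w=f_w(\mathcal B)$ is computable from $w$ and coincides with $\mathcal B$ near every vertex. By Lemma 6 and the injectivity of $\theta$,

$$\mathcal B\text{ is reconfigurable to }\mathcal R_w\iff\theta(w)\in\theta(L)\iff w\in L .$$

This proves the first statement.

Suppose that the number of moves had a computable bound, and let $k$ be its value for $\mathcal R_w$. After cancelling backtracks, a closed walk of length at most $k$ in the program is a concatenation of at most $k$ of the cycles and their reversals. By Lemma 6, we would then have $w\in L$ exactly if $w$ is a product of at most $k$ elements $w_i^{\pm1}$. This can be checked by enumeration, contradicting the choice of $L$. ∎

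## 4 Realizing Subgroups of Mapping Class Groups

If $G$ need not be planar, then rerouting can express every finitely generated subgroup.

**Theorem 7.** *Let $H$ be a finitely generated subgroup of $\operatorname{Mod}(S)$. Every surface $\Sigma$ of sufficiently large genus contains a copy of $S$ and an embedding $\mathcal B$ of a simple graph, with no vertex in the interior of $S$, such that for every homeomorphism $f$ of $S$,*

$$\mathcal B\text{ is reconfigurable to }f(\mathcal B)\iff[f]\in H .$$

*Proof.* By Lemma 6, it suffices to find a program with group $H$. Fix a realization $\rho_0$ of a filling set. Let $f$ be a piecewise linear representative of a generator of $H$, and let $\sigma=f(\rho_0)$. We construct arc systems

$$\rho_0,\ \tau_1,\ \dots,\ \tau_n,\ \sigma\qquad(n\ge2)$$

such that each cuts $S$ into disks, successive systems are disjoint, and every $\tau_i$ uses new endpoints. Their sets of chords label a cycle with monodromy $[f]$. One such cycle for each generator, all joined at the start node, gives the program.

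Let $\tau_1$ be a parallel copy of $\rho_0$ that is transverse to $\sigma$. While $\tau_i$ crosses $\sigma$, we apply the surgery of [8]. Take an arc of $\sigma$ that is crossed. Let $\beta$ be its part from $\partial S$ to its first crossing with $\tau_i$, and let $\alpha$ be the arc of $\tau_i$ met there. Draw two arcs $\alpha'$ and $\alpha''$ that follow the two sides of $\beta$ and then turn to follow the two halves of $\alpha$. Together, they cross $\sigma$ once less than $\alpha$ does.

The system $\tau_i\cup\{\alpha',\alpha''\}$ cuts $S$ into disks. One of them is a hexagon between $\alpha$, $\alpha'$, and $\alpha''$, and it lies on only one side of $\alpha$. So deleting $\alpha$ merges two different disks into a disk. Let $\tau_{i+1}$ consist of $\alpha'$, $\alpha''$, and parallel copies of the arcs of $\tau_i$ other than $\alpha$. It cuts $S$ into disks, is disjoint from $\tau_i$, and has fewer crossings with $\sigma$.

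Eventually we obtain a system disjoint from $\sigma$. Appending one more parallel copy ensures $n\ge2$. ∎

## 5 Non-Reconfigurable Mirror Images on Orientable Surfaces

Brand et al. [2, Open Problem 2] identify the mirroring of triconnected graphs as the step needed to extend their theorem on series-parallel graphs to all planar graphs. This step is impossible in general.

**Theorem 8.** *For every orientable surface $\Sigma$, there is a triconnected planar graph with two $\Sigma$-embeddings in a common disk that are mirror images of each other and are not reconfigurable.*

*Proof.* Let $g$ be the genus of $\Sigma$, and let $k=8g+5$. Take vertices $(i,j)$ with $i\in\mathbb Z_k$ and $0\le j\le k$. Join $(i,j)$ to $(i+1,j)$ and, for $j<k$, to $(i,j+1)$ and $(i+1,j+1)$. Add one vertex adjacent to all of row $0$ and one adjacent to all of row $k$. The resulting graph $G$ triangulates the sphere, so it is triconnected. Every $3$-cycle of $G$ is one of its $t=2|V(G)|-4$ triangles.

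The triangles between two consecutive rows form a *ring*, and those between two consecutive columns form a *strip*. There are $k$ rings and $k$ strips. Each of them is connected through shared edges, and every ring shares a triangle with every strip.

Let $\mathcal B$ be an embedding of $G$ in a round disk in $\Sigma$, with all vertices on a diameter. Let $\mathcal R$ be its reflection in that diameter.

Consider any $\Sigma$-embedding $\mathcal E$ of $G$. Its rotation system has some genus $g'\le g$. By Euler's formula, it has $t-2g'$ facial walks, each of length at least $3$, and their total length is $3t$. So at most $6g'$ of them are longer than $3$, and at least $t-8g$ are triangles. No triangle occurs in both directions, since $G$ has minimum degree at least $3$.

Call a triangle *kept* if it occurs as a facial walk. Its *sign* is positive if it has the same direction as in $\mathcal B$, and negative otherwise. Kept triangles with a common edge have equal signs, because each directed edge lies on only one facial walk.

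At most $8g$ triangles are not kept, so at least five rings and five strips are kept entirely. Any one of these strips shows that all triangles in entirely kept rings have the same sign. Call this the sign of $\mathcal E$.

A move changes the rotation at no more than two vertices, which touch at most four rings. So some ring is kept entirely, with the same sign, before and after the move. The sign is therefore invariant. It is positive for $\mathcal B$ and negative for $\mathcal R$. ∎

## 6 Open Problems

1. What is the smallest genus for which $\Sigma$-Embedding Reconfiguration is undecidable? Our constant depends on the generators of Mihailova's subgroup, and we have not estimated it. Goetze et al. [6] ask for a polynomial-time algorithm on the torus. We do not know whether that case is decidable.
2. Which classes of planar graphs are decidable on all surfaces? Series-parallel graphs with arbitrary embeddings are a natural candidate. Our construction does not apply to them, since a room with two interlacing edges contains a subdivision of $K_4$.
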